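# The minimum number of fixed points of $n$-valued maps on nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Nielsen number of an $n$-valued map on a nilmanifold is given by a determinant formula. It equals the minimum number of fixed points in the homotopy class, except possibly on the 2-torus, where the question was open. We determine the minimum for every $n$-valued map of the 2-torus. It is a sum of geometric crossing numbers of braids, while the determinant formula is the corresponding sum of algebraic crossing numbers. For $n=2$ we obtain a closed formula. We deduce that, for each $n\ge2$, the only compact connected surfaces with the Wecken property for $n$-valued maps are the disc, the sphere and the projective plane.

## 1. Introduction

### Known results

An *$n$-valued map* of a compact manifold $X$ is a continuous map $f:X\to D_n(X)$ into the space of $n$-element subsets of $X$. A fixed point is a point $x\in f(x)$. Let $MF(f)$ be the least number of fixed points of an $n$-valued map homotopic to $f$. Schirmer's Nielsen number [S1] satisfies $N(f)\le MF(f)$. One calls $X$ *Wecken for $n$-valued maps* if equality always holds.

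Deconinck and Dekimpe [DD] proved that an affine $n$-valued map of a nilmanifold, with linear parts $\varphi_1,\dots,\varphi_n$, satisfies
$$N(f)=\sum_{i=1}^n|\det(I-\varphi_{i*})|.\tag{1}$$
Dekimpe and De Weerdt constructed non-affine homotopy classes on tori [DW1]. They then computed $N(f)$ for all $n$-valued maps of infra-nilmanifolds [DW2] and infra-solvmanifolds [DW3]. In particular, (1) holds for every $n$-valued map of a nilmanifold, where $\varphi_i$ extends the homomorphism that the $i$-th branch induces on a finite index subgroup of the lattice. For arbitrary closed manifolds, [GMV] expresses $N(f)$ through coincidence numbers.

These results compute the lower bound $N(f)$. It is known to equal $MF(f)$ in dimension at least three [S2], on the circle [B], and on the sphere and the projective plane [GG1, BCES]. This leaves one nilmanifold, the 2-torus.

Gonçalves and Guaschi [GG2] classified the 2-valued maps of the torus and found families that can be made fixed point free. They left open the characterisation of such maps and the Wecken problem. They also asked whether a split map $\{f_1,\dots,f_n\}$ of a surface can be made fixed point free whenever each $f_i$ can, and expected a negative answer. To my knowledge these questions have remained open. We answer all three, and compute $MF(f)$ itself on the torus.

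### Definitions

Write $T=\mathbb R^2/\mathbb Z^2$ and $S^1=\mathbb R/\mathbb Z$. Let $\Gamma_f\subset T\times T$ be the graph of $f$.

A *closed braid* in a flat torus $E$ is a smooth loop $\beta:S^1\to D_k(E)$. Its graph is an oriented link $L_\beta\subset E\times S^1$. A *weight* on $f$ or $\beta$ is a locally constant function $w$ from its graph to the positive integers. Weights are carried along homotopies.

Let $u=du_0\in\pi_1E\subset\mathbb R^2$, with $u_0$ primitive and $d\ge1$. Let $c\subset E$ be the circle that is the image of $\mathbb Ru$. Define
$$\operatorname{cr}(\beta,u)=d\min_{\beta'}\sum_{x\in L_{\beta'}\cap(c\times S^1)}w(x),\qquad 
\operatorname{alg}(\beta,u)=d\sum_K w(K)\,|K\cdot(c\times S^1)|.$$
The minimum is over closed braids $\beta'$ freely homotopic to $\beta$ that cross $c$ transversally. The last sum is over the components $K$ of $L_\beta$. Both numbers are defined to be $0$ if $u=0$.

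We use three kinds of smooth multivalued maps of $T$.

* **Elementary maps.** Choose a basis $e_1,e_2$ of $\mathbb Z^2$, a vector $u\in\mathbb Q^2$, and a closed braid $\beta$ in $E_u=\mathbb R^2/(\mathbb Z^2+\mathbb Zu)$. For $x=se_1+te_2$ put
$$f(x)=\{z\in T:\ z-x-su\in\beta(t)\text{ in }E_u\}.$$
The components of $\Gamma_f$ correspond to those of $L_\beta$, so weights on $f$ are weights on $\beta$.

* **Satellites.** Let $g$ be an $r$-valued map. Let $\pi(x,p)\subset\mathbb R^2$ be a nonempty finite set depending smoothly on $(x,p)\in\Gamma_g$, with locally constant cardinality. For small $\varepsilon>0$ put
$$f(x)=\bigcup_{p\in g(x)}\bigl(p+\varepsilon\pi(x,p)\bigr).$$
We call $g$ the *core* of $f$. A weight on $f$ induces one on $g$ by summing over each cluster.

* **Stacks.** A stack is a union $f=f_1\cup f_2$ of two multivalued maps, its *layers*, such that some homomorphism $\chi:T\times T\to S^1$ sends $\Gamma_{f_1}$ and $\Gamma_{f_2}$ into disjoint open arcs.

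### New results

**Theorem A.** *Let $f$ be any $n$-valued map of $T$.*

1. *$f$ is homotopic to an elementary map, to a satellite of an $r$-valued map with $r<n$, or to a stack.*
2. *Give $f$ weight $1$ and apply part 1 repeatedly, replacing satellites by their weighted cores and stacks by their layers. This ends with finitely many weighted elementary maps, with data $(\beta_j,u_j)$. For any choices made,*
$$MF(f)=\sum_j\operatorname{cr}(\beta_j,u_j),\qquad\text{whereas}\qquad N(f)=\sum_j\operatorname{alg}(\beta_j,u_j).$$
*The minimum is attained by a smooth map with nondegenerate fixed points.*

The formula for $N(f)$ is a rewriting of (1). The formula for $MF(f)$ is new. Together with the results above, it determines $MF(f)$ for every $n$-valued map of every nilmanifold.

It also shows exactly when (1) is sharp on $T$. Each $\beta_j$ with $u_j\ne0$ must be homotopic to a braid in which no component crosses the corresponding circle in both directions.

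For general $n$ we give no closed formula for the crossing numbers. For $n=2$ we do. If $\omega$ is a loop in $T\setminus\{0\}$ and $u=du_0\in\mathbb Z^2$, let $i(\omega,u)$ be $d$ times the geometric intersection number, in $T\setminus\{0\}$, of $\omega$ with a straight circle of direction $u$ missing $0$. Put $i(\omega,0)=0$.

**Theorem B.** *Every 2-valued map of $T$, split or not, is homotopic to*
$$f(x)=x+su+\{p(t),q(t)\},\qquad x=se_1+te_2,$$
*for some basis $e_1,e_2$ of $\mathbb Z^2$, some $u\in\mathbb Z^2$, and some closed braid with strands $p,q:\mathbb R\to T$. Let $b\in\mathbb Z^2$ be the class of the loop $(p+q)|_{[0,1]}$. Let $\omega$ be the loop $(q-p)|_{[0,2]}$ in $T\setminus\{0\}$, with homology class $[\omega]$. Then*
$$MF(f)=\max\{|\det(u,b)|,\ \tfrac12\, i(\omega,u)\},$$
$$N(f)=\max\{|\det(u,b)|,\ \tfrac12|\det(u,[\omega])|\}.$$

Thus $f$ can be made fixed point free if and only if $\det(u,b)=i(\omega,u)=0$. For example, for every integer $k\ge1$ the map
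$$f_k(x,y)=\Bigl\{(x,0),\ \Bigl(x+\tfrac k2+\bigl(\tfrac k2+\tfrac14\bigr)\cos2\pi x,\ \tfrac14\sin2\pi x\Bigr)\Bigr\}\tag{2}$$
has $N(f_k)=0$ and $MF(f_k)=2k$.

**Theorem C.** *Let $n\ge2$. Let $M$ be a compact connected surface other than the disc, the sphere and the projective plane. There are split $n$-valued maps $f$ of $M$ with $N(f)=0$ and $MF(f)$ arbitrarily large, each of whose branches is homotopic to a fixed point free map. Consequently, these three surfaces are exactly the compact connected surfaces that are Wecken for $n$-valued maps.*

For single-valued maps, by contrast, the Wecken property fails exactly in negative Euler characteristic (see Jiang [J]).

The main step is Proposition 1, on singular tori in the 3-torus. Its proof adapts three known ideas. Treating the number of intersections with a 1-complex as an area is in the spirit of Jaco and Rubinstein [JR]. Comparing a least area surface with a foliation by minimal surfaces follows Sullivan [Su] and Hass [H]. The tower is that of Papakyriakopoulos, used as by Freedman, Hass and Scott [FHS].

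## 2. Standard facts

Let $E$ be a flat torus, and let $\mathrm{Diff}_0E$ be the identity component of its diffeomorphism group. A general reference for surfaces is [FM].

**(F1)** The space $D_n(E)$ is aspherical, and evaluation $\mathrm{Diff}_0E\to D_n(E)$ is a fibration. The inclusion of the translations $E\to\mathrm{Diff}_0E$ is a homotopy equivalence [EE].

**(F2)** An element of $\mathrm{Diff}_0E$ that preserves each of $k\ge1$ parallel straight circles is isotopic to the identity through such maps.

Indeed, it can first be isotoped to fix the circles pointwise. On the complementary annuli it is then isotopic to powers of Dehn twists, with exponents summing to zero. Rotating a circle through a full turn transfers one twist between adjacent annuli, so all exponents can be made zero.

**(F3)** Let $c'\subset T\setminus\{0\}$ be a straight circle, and let $\omega$ be a loop in $T\setminus\{0\}$ transverse to it. Suppose no arc of $\omega$ between consecutive crossings is homotopic into $c'$ in $T\setminus\{0\}$, relative to its endpoints. Then $\omega$ has the least number of crossings in its free homotopy class. This number is its translation length on the tree dual to $c'$.

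**(F4)** An abelian subgroup of the mapping class group of a connected orientable punctured surface of negative Euler characteristic either has rank at most one or preserves a multicurve [BLM, I]. A multicurve is a nonempty system of disjoint, essential, nonperipheral, pairwise nonisotopic simple closed curves, taken up to isotopy.

**(F5)** Give a 3-torus any Riemannian metric. The homotopy class of an embedded linear 2-torus contains a map of least area [SY]. Every such map is an embedding, and two of them have equal or disjoint images [FHS, §1 and Theorems 5.1, 6.2]. The alternative in [FHS] of double covering a one-sided surface cannot occur, because the class is nonzero in homology mod 2.

**(F6)** At a tangency of two minimal surfaces in a 3-manifold, either the surfaces agree locally, or the difference of their graph functions has leading term $\operatorname{Re}(az^k)$ in suitable coordinates, with $a\neq0$ and $k\ge2$ [FHS, §1]. In the second case this difference has an isolated critical point of index $1-k<0$.

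## 3. Singular tori and closed braids

Fix a weighted closed braid $\beta$ in $E$, with link $L\subset V=E\times S^1$. Fix a primitive $u_0\in\pi_1E$, with circle $c$. Put
$$\Lambda=\pi_1(c\times S^1)\subset\pi_1V,\qquad m=\operatorname{cr}(\beta,u_0).$$
For a map $F$ into $V$ write
$$|F|_L=\sum_{x\in F^{-1}(L)}w(F(x))\in\{0,1,\dots,\infty\}.$$
We use the same notation for subsets of $V$. A map $F:\Sigma\to V$ from a 2-torus has *index $d$* if $F_*\pi_1\Sigma$ is a subgroup of finite index $d$ in $\Lambda$.

**Proposition 1.** *Every continuous map $F:\Sigma\to V$ of index $d$ satisfies $|F|_L\ge dm$.*

Points of $F^{-1}(L)$ are counted without their local degrees. This is necessary because an isolated fixed point on a surface can have any index. We prove the proposition in three stages.

**Lemma 2.** *Let $S\subset V$ be a smoothly embedded torus of index $1$, transverse to $L$ and to all fibres $E\times\{t\}$. Then $|S|_L\ge m$.*

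*Proof.* The projection $S\to S^1$ is a fibration that is onto on $\pi_1$. Its fibres are therefore connected, and they are simple closed curves $c_t\subset E$ isotopic to $c$.

The pairs $(t,\theta)$ with $\theta\in\mathrm{Diff}_0E$ and $\theta(c_t)=c$ form a bundle over $S^1$. Its fibre is connected by (F2), so it has a smooth section $\theta_t$. By (F1), this loop is freely homotopic to a loop of translations $t\mapsto tb$, with $b\in\pi_1E$.

The diffeomorphism $(z,t)\mapsto(\theta_tz,t)$ takes $S$ to $c\times S^1$ and acts on $\pi_1V$ by $(v,j)\mapsto(v+jb,j)$. Hence $b\in\mathbb Zu_0$. Replacing $\theta_t$ by $\theta_t-tb$, we may assume that the loop is null-homotopic. Then $\theta_t(\beta(t))$ is homotopic to $\beta$ and crosses $c$ transversally with total weight $|S|_L$. ∎

**Lemma 3.** *Proposition 1 holds if $F$ is smooth and transverse to $L$.*

*Proof. Step 1: a family of metrics.* Choose a small disc $D$ about $0\in\mathbb R^2$ such that the translates $L+\zeta$, for $\zeta\in D$, form a tubular neighbourhood of $L$ and satisfy $|F|_{L+\zeta}=|F|_L$. Let $\rho\ge0$ be a smooth function of integral $1$ supported in the interior of $D$. Define $h:V\to[0,\infty)$ by
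$$h(p+\zeta,t)=w(p,t)\rho(\zeta)\qquad(p\in\beta(t),\ \zeta\in D),$$
and by $h=0$ elsewhere.

Choose a smooth periodic family $X_t$ of divergence-free vector fields on $E$ that equals $\dot p(t)$ on $p(t)+D$, for each strand $p$. Such a family is obtained by cutting off linear Hamiltonians. For $\varepsilon\ge0$ put
$$\mathsf g_\varepsilon=(\varepsilon+h)\,|dz-X_t\,dt|^2+\varepsilon\,dt^2 .$$
For $\varepsilon>0$ this is a Riemannian metric. The field $\partial_t+X_t$ is normal to the fibres. Its flow permutes the fibres and preserves both $h$ and the flat area form. It therefore preserves the $\mathsf g_\varepsilon$-area forms of the fibres, so all fibres are minimal surfaces.

On the tubular neighbourhood, $\mathsf g_0=w\rho(\zeta)|d\zeta|^2$. By the area formula, every smooth map $G$ of a closed surface into $V$ satisfies
$$\operatorname{Area}_\varepsilon(G)\ \ge\ \operatorname{Area}_0(G)=\int_D\rho(\zeta)\,|G|_{L+\zeta}\,d\zeta .\tag{3}$$
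Also $\operatorname{Area}_\varepsilon(F)\to\operatorname{Area}_0(F)=|F|_L$ as $\varepsilon\to0$. Now fix $\varepsilon>0$.

*Step 2: an embedded minimal torus.* Put $H=F_*\pi_1\Sigma$ and write $\pi_1V=\Lambda\oplus\mathbb Ze$. Let $V'\to V$ be the covering corresponding to $H\oplus\mathbb Ze$, with the lifted metric. Its deck group $\Lambda/H$ has order $d$. The map $F$ lifts to $V'$, where it is homotopic to an embedding onto a linear torus. By (F5), this homotopy class contains an embedded least area torus $S'$.

We claim that $S'$ is invariant under $\Lambda/H$. Lift it to a torus $\tilde S$ in $\tilde V=\mathbb R^3/H\cong\Sigma\times\mathbb R$. This torus separates the two ends. Each $\gamma\in\Lambda/H$ acts on $\tilde V$ and preserves the linear height function vanishing on $\Lambda$.

If $\gamma\tilde S$ missed $\tilde S$, a lowest point of $\gamma\tilde S$ would lie on the lower side of $\tilde S$, and a highest point on the upper side. This contradicts connectedness. So $\gamma\tilde S$ meets $\tilde S$, and (F5) gives $\gamma S'=S'$. It follows that $\gamma\tilde S=\tilde S$.

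Thus $S=S'/(\Lambda/H)$ is an embedded minimal torus of index $1$ in $V$, and
$$d\cdot\operatorname{Area}_\varepsilon(S)\le\operatorname{Area}_\varepsilon(F).$$

*Step 3: $S$ is transverse to the fibres.* By (F6), the set of points near which $S$ lies in a fibre is open and closed in $S$. It is empty, since $\Lambda$ surjects onto $\pi_1S^1$. So every zero of the 1-form $dt|_S$ is isolated and has negative index. Since $S$ is a torus, the Poincaré–Hopf theorem shows that there are no zeros.

For almost every $\zeta\in D$, the torus $S$ is transverse to $L+\zeta$. As $\beta+\zeta$ is homotopic to $\beta$, Lemma 2 gives $|S|_{L+\zeta}\ge m$. By (3), $\operatorname{Area}_\varepsilon(S)\ge m$. Hence $\operatorname{Area}_\varepsilon(F)\ge dm$. Let $\varepsilon\to0$. ∎

*Proof of Proposition 1.* We may assume that $F^{-1}(L)$ is finite.

*Step 1: making $F$ simplicial.* Triangulate $V$ smoothly with $L$ as a subcomplex. About each $x\in F^{-1}(L)$ choose a small disc that is mapped into a convex PL chart in which $L$ is a straight line. Outside the interiors of these discs, approximate $F$ by a PL map that still misses $L$. Extend over each disc by coning to $F(x)$. This changes neither the homotopy class nor $|F|_L$. After subdivision, $F$ is simplicial.

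*Step 2: the tower.* Consider factorisations $F=\iota\circ F_1$, where $F_1:\Sigma\to U$ and $\iota:U\to V$ is a PL local homeomorphism of 3-manifolds without boundary. Start with the covering $U=\tilde V$ corresponding to $F_*\pi_1\Sigma$. For this choice $F_1$ is a homotopy equivalence.

Let $N$ be a regular neighbourhood of $K=F_1(\Sigma)$. If $H_1(\Sigma;\mathbb Q)\to H_1(N;\mathbb Q)$ is not onto, then $N$ has a connected double cover to which $F_1$ lifts. Replace $U$ by the interior of that cover, and repeat.

The new image is a subcomplex of a connected double cover of $K$, and it maps onto $K$. It has more simplices than $K$, since otherwise the cover would have a section. The number of simplices is bounded by that of $\Sigma$, so the process stops.

At the last stage, $H_1(\Sigma;\mathbb Q)\to H_1(N;\mathbb Q)$ is onto. Composing $N\to\tilde V$ with a homotopy inverse of the first lift gives a map $R:N\to\Sigma$ with $RF_1\simeq\mathrm{id}$. Hence $R^*$ is an isomorphism on rational $H^1$ and is injective on $H^2$.

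The finite set $K\cap\iota^{-1}(L)$ has total weight at most $|F|_L$. Take $N$ to be a second derived neighbourhood in a triangulation having $K$ and $\iota^{-1}(L)$ as subcomplexes. Then $N\cap\iota^{-1}(L)$ consists of one arc through each point of this finite set, and $\partial N$ crosses $\iota^{-1}(L)$ transversally. Therefore
$$\bigl|\,\iota|_{\partial N}\bigr|_L\le2|F|_L.\tag{4}$$

*Step 3: the boundary of $N$.* Use rational coefficients, and note that $N$ is orientable. We claim that $H^1(N)\to H^1(\partial N)$ is injective.

Suppose $\alpha\ne0$ lies in the kernel, and lift it to $\hat\alpha\in H^1(N,\partial N)$. Extend $\alpha$ to a basis $\alpha,\alpha'$ of $H^1(N)$. By the properties of $R^*$ we have $\alpha\alpha'\neq0$, so $\hat\alpha\alpha'\neq0$ in $H^2(N,\partial N)$. But this class has zero product with both $\alpha'$ and $\alpha$, because $\alpha'^2=0$ and $\hat\alpha\alpha=\hat\alpha^2=0$. This contradicts Lefschetz duality and proves the claim.

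The image of $H^1(N)$ has half the dimension of $H^1(\partial N)$. So the genera of the components of $\partial N$ sum to $2$. By duality, the claim also says that $H_2(N,\partial N)\to H_1(\partial N)$ is injective. Hence $H_2(\partial N)\to H_2(N)$ is onto.

Since $R_*$ is onto on $H_2$, the map $R$ has nonzero degree on some component of $\partial N$. These degrees sum to zero, so there are at least two such components. Neither is a sphere, so both are tori.

By (4), one of these tori, say $S$, satisfies $|\iota|_S|_L\le|F|_L$. Since $R|_S$ has nonzero degree, $\iota|_S$ has some index $d'\ge d$. Near each intersection with $L$ it is a meridian disc, so it can be smoothed to a map transverse to $L$ with the same total weight. Lemma 3 gives $|F|_L\ge d'm\ge dm$. ∎

## 4. Counting fixed points

Let $f$ be a weighted smooth multivalued map of $T$, and let $\Delta\subset T\times T$ be the diagonal. For a map $\sigma$ into $T\times T$, let $|\sigma|_f$ be the total weight of $\sigma^{-1}(\Gamma_f)$. Say that $f$ *has count $W$* if the following two conditions hold.

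**(a)** For every finite connected covering $\kappa:\Sigma\to T$, every continuous $\sigma:\Sigma\to T\times T$ homotopic to $(\kappa,\kappa)$ satisfies $|\sigma|_f\ge W\deg\kappa$.

**(b)** The surface $\Gamma_f$ is smoothly isotopic in $T\times T$ to a surface that meets $\Delta$ transversally with total weight $W$.

**Lemma 4.** *Having count $W$ is invariant under homotopy. If $f$ has count $W$ and all weights are $1$, then $MF(f)=W$, and the minimum is attained by a smooth map with nondegenerate fixed points.*

*Proof.* Let $f'$ be a continuous multivalued map homotopic to $f$. By (F1), there is a null-homotopic map $\theta:T\to\mathrm{Diff}_0T$ with $\theta_x(f(x))=f'(x)$, respecting weights. The homeomorphism $(x,z)\mapsto(x,\theta_xz)$ is homotopic to the identity and takes $\Gamma_f$ to $\Gamma_{f'}$. So (a) passes to $f'$. In particular, if the weights are $1$, then $f'$ has at least $W$ fixed points. Condition (b) is invariant because homotopic smooth maps are smoothly homotopic.

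Suppose the weights are $1$. By (b) and isotopy extension, there is a smooth map $\sigma=(\sigma_1,\sigma_2)\simeq(\mathrm{id},\mathrm{id})$, transverse to $\Gamma_f$, with $|\sigma|_f=W$. The multivalued map
$$x\longmapsto f(\sigma_1(x))-\sigma_2(x)+x$$
is homotopic to $f$. Its fixed point set is $\sigma^{-1}(\Gamma_f)$. Transversality says that these fixed points are nondegenerate. ∎

**Lemma 5.** *A weighted elementary map has count $\operatorname{cr}(\beta,u)$.*

*Proof.* If $u=0$, move $\beta$ off the point $0$. The map then has no fixed points.

Otherwise write $u=du_0$ in $\pi_1E_u$, and consider the surjective homomorphism
$$\Pi:T\times T\to E_u\times S^1,\qquad \Pi(x,z)=(z-x-su,\ t).$$
We have $\Gamma_f=\Pi^{-1}(L_\beta)$, and $\Pi|_\Delta$ is a $d$-fold covering of $c\times S^1$. For $\sigma$ as in (a), the map $\Pi\sigma$ has index $d\deg\kappa$. So Proposition 1 gives (a). Homotoping $\beta$ to a braid that realises $\operatorname{cr}(\beta,u)$ gives (b). ∎

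**Lemma 6.** *If the weighted core $g$ of a satellite $f$ has count $W$, then so does $f$.*

*Proof.* For (b), extend the isotopy of $\Gamma_g$ to an ambient isotopy. As $\varepsilon\to0$, the local sheets of $\Gamma_f$ converge to those of $\Gamma_g$ in the $C^1$ topology. For small $\varepsilon$, each transverse intersection of the moved core with $\Delta$ therefore gives exactly one transverse intersection for each sheet in its cluster. There are no others, so the total weight is $W$.

For (a), precomposing with a finite covering multiplies both sides of the inequality by its degree. So we may assume that $g\kappa$ splits into single-valued maps $g_i$, and that $f\kappa$ splits into maps $f_{ij}=g_i+\varepsilon\pi_{ij}$, with weights $w_{ij}$.

Write $\sigma=(\kappa\tau,\sigma_2)$, where $\tau:\Sigma\to\Sigma$ is homotopic to the identity. Put
$$k_{ij}=\#\{x:\sigma_2(x)=f_{ij}(\tau x)\},$$
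and for each $i$ choose $j(i)$ minimising $k_{ij}$.

Shrinking $\varepsilon$ to $0$ deforms the tuple $(f_{i,j(i)})_i$ to $(g_i)_i$ through tuples of distinct points. By (F1), there is a null-homotopic map $\theta:\Sigma\to\mathrm{Diff}_0T$ with $\theta_y(f_{i,j(i)}(y))=g_i(y)$ for all $i$ and $y$. The map $\sigma'(x)=(\kappa\tau x,\ \theta_{\tau x}\sigma_2x)$ is homotopic to $\sigma$. Hence
$$|\sigma|_f=\sum_{i,j}w_{ij}k_{ij}\ \ge\ \sum_i\Bigl(\sum_jw_{ij}\Bigr)k_{i,j(i)}=|\sigma'|_g\ \ge\ W\deg\kappa.\qquad∎$$

**Lemma 7.** *If the layers of a stack have counts $W_1$ and $W_2$, then the stack has count $W_1+W_2$.*

*Proof.* Condition (a) is additive, so only (b) needs proof. Let $I_1,I_2$ be disjoint open arcs with $\chi(\Gamma_{f_j})\subset I_j$.

If $\chi$ vanishes on $\Delta$, then some translate of $\Gamma_f$ misses $\Delta$. By (a) we have $W_1+W_2=0$, and (b) follows.

Otherwise choose a constant vector $v$ tangent to $\Delta$ with $d\chi(v)=1$. It suffices to achieve (b) for $f_j$ by an isotopy inside $\chi^{-1}(I_j)$. Write $I_j=a+(-\eta,\eta)$.

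Let $e_\tau:\Gamma_{f_j}\to T\times T$, for $0\le\tau\le1$, be an isotopy given by (b), starting at the inclusion. Lift $\chi e_\tau-a$ to a smooth family of real functions $h_\tau$ with $|h_0|<\eta$. For $0<\delta\le1$ put
$$e_{\tau,\delta}=e_\tau-(1-\delta)h_\tau v,\qquad\text{so that}\qquad\chi e_{\tau,\delta}=a+\delta h_\tau .$$
Whenever $|\delta h_\tau|<\eta$ everywhere, the image of $e_{\tau,\delta}$ lies in $\chi^{-1}(I_j)$. In that case $e_{\tau,\delta}$ is an embedding. Indeed, $e_\tau$ is recovered by composing it with the smooth map
$$\xi\longmapsto\xi+(\delta^{-1}-1)(\chi(\xi)-a)v$$
on $\chi^{-1}(I_j)$, where $\chi(\xi)-a$ is read in $(-\eta,\eta)$.

Choose $\delta_0\in(0,1]$ with $|\delta_0h_\tau|<\eta$ for all $\tau$. Move $(\tau,\delta)$ from $(0,1)$ to $(0,\delta_0)$, and then to $(1,\delta_0)$. This is an isotopy inside $\chi^{-1}(I_j)$. The maps $e_{1,\delta_0}$ and $e_1$ have the same projection to $(T\times T)/\Delta$. So $e_{1,\delta_0}$ is also transverse to $\Delta$, with total weight $W_j$. ∎

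## 5. Proof of Theorem A

### Part 1

Put $P=f(0)$ and $B_n=\pi_1(D_n(T),P)$. Let $\mathrm{Mod}(T,P)$ be the mapping class group with marked set $P$. By (F1) we have the Birman exact sequence
$$\mathbb Z^2\longrightarrow B_n\overset{\partial}{\longrightarrow}\mathrm{Mod}(T,P).$$
The first map gives the *translation loops* $t\mapsto P+tb$. If $\phi_t$ is an isotopy from the identity to a map preserving $P$, then $\partial$ sends the braid $\phi_t(P)$ to $[\phi_1]$. Every class in the image of $\partial$ becomes trivial when $P$ is forgotten.

Put $\mu=\partial f_\#:\mathbb Z^2\to\mathrm{Mod}(T,P)$. We may replace $f$ by $\psi\circ f$ for any $\psi$ isotopic to the identity. We may also work with homeomorphisms, and smooth the defining data at the end.

**Case 1: $\mu$ is not injective.** Choose a basis $e_1,e_2$ such that $\mu(e_1)$ has finite order. By Nielsen's realisation theorem [FM, Theorem 7.1], $\mu(e_1)$ has a representative $R$ of finite order. Choose an $R$-invariant conformal structure. After conjugating by an element of $\mathrm{Diff}_0T$, this structure is translation invariant. Since $R$ acts trivially on homology, it is then translation by some $v\in\mathbb Q^2$.

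Let $\phi$ be the extremal quasiconformal representative of $\mu(e_2)$, which is unique by Teichmüller's theorem. The map $R\phi R^{-1}$ has the same class and the same dilatation, so $\phi$ commutes with $R$.

The map induced by $\phi$ on the torus $T/\langle R\rangle$ acts trivially on homology, so it is isotopic to the identity. Lift this isotopy so that it ends at $\phi$. It starts at a power of $R$, which we join to the identity through translations. We obtain an isotopy $\phi_t$ from the identity to $\phi$ that commutes with $R$. Hence
$$f_0(se_1+te_2)=sv+\phi_t(P)\qquad(0\le s,t\le1)$$
is a well-defined $n$-valued map with $\partial f_{0\#}=\mu$.

The braids $f_\#(e_i)$ and $f_{0\#}(e_i)$ differ by translation loops, given by vectors $b_i\in\mathbb Z^2$. By asphericity, $f$ is homotopic to $f_0+sb_1+tb_2$. This map is elementary, with $u=v+b_1-e_1$ and with $\beta(t)$ the image of $\phi_t(P)+t(b_2-e_2)$ in $E_u$.

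**Case 2: $\mu$ is injective.** By (F4), the image of $\mu$ preserves a multicurve in $T\setminus P$. Let $\mathcal C$ be a maximal invariant multicurve. We define a space $Z$, a base point $\zeta_0$, and open sets $U(\zeta)\subset T$ for $\zeta\in Z$.

*Disc type.* Suppose some curve of $\mathcal C$ bounds a disc in $T$. Take the outermost such discs, and a small disc about each point of $P$ outside them. This is an invariant system of $r<n$ discs.

Let $Z=D_r(T)$. Let $U(\zeta)$ be the union of the open round discs centred at the points of $\zeta$, with radius one third of the least distance between distinct points of the preimage of $\zeta$ in $\mathbb R^2$. We may assume that the invariant system is $U(\zeta_0)$.

*Annulus type.* Otherwise $\mathcal C$ consists of $k\ge1$ curves that are essential and parallel in $T$. We may assume that $\mathcal C=\{z:ky(z)=0\}$, where $y:T\to S^1$ is a surjective homomorphism with connected kernel. Let $Z=S^1$, $\zeta_0=0$ and $U(\zeta)=\{z:ky(z)\ne\zeta\}$.

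In both types, let $Y$ be the space of pairs $(\zeta,P')\in Z\times D_n(T)$ such that $P'$ lies in $U(\zeta)$ and meets each of its components. It is a fibre bundle over $Z$, and it contains $(\zeta_0,P)$.

**Claim.** *The map $\pi_1(Y,(\zeta_0,P))\to B_n$ is injective, and its image contains $f_\#(\mathbb Z^2)$.*

For injectivity, let $(\zeta_t,P_t)$ be a loop whose braid is trivial. This braid is pure, and all its sub-braids are trivial.

The loop $\zeta_t$ is null-homotopic. In the disc type, this follows by keeping one strand in each disc. In the annulus type, it follows because any strand $p(t)$ is null-homotopic and $ky(p(t))-\zeta_t$ never vanishes. So we may assume that $\zeta_t$ is constant.

The loop now consists of a pure braid in each component $U$ of $U(\zeta_0)$, and each of these braids is trivial in $T$. Lift its null-homotopy to the covering of $T$ corresponding to $\pi_1U$. The inclusion of $U$ in that covering is isotopic to a homeomorphism. So the braid is trivial in $U$, which proves injectivity.

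For the image, note that translation loops lift to $Y$. Each $\mu(a)$ has a representative $\phi$ preserving $U(\zeta_0)$. It therefore suffices to join the identity to $\phi$ by an isotopy that carries $U(\zeta_0)$ through sets of the form $U(\zeta)$. This isotopy need not preserve $P$.

In the annulus type, $\phi$ preserves the orientations of $T$ and of the circles. So it permutes the circles as some translation does, and (F2) supplies the isotopy.

In the disc type, first isotope $\phi$, preserving the discs, to a map $\psi_1$ that preserves the set of centres $\zeta_0$. Let $\psi_t$ be an isotopy from the identity to $\psi_1$. By isotopy extension, choose another isotopy $\psi'_t$ from the identity that agrees with $\psi_t$ on $\zeta_0$ and takes $U(\zeta_0)$ to $U(\psi_t\zeta_0)$. The maps $\psi_1$ and $\psi_1'$ preserve the discs and are isotopic relative to their centres. They are therefore isotopic through maps preserving the discs, since punctures and freely moving boundary circles give the same mapping class group. This proves the claim.

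By the claim and asphericity, after a based homotopy $f$ lifts to a map $(\zeta,f):T\to Y$.

In the disc type, shrinking each cluster towards the centre of its disc makes $f$ a satellite of the $r$-valued map $\zeta$.

In the annulus type, write $\zeta$ as the sum of a homomorphism and a real function $\tau$ with $\tau(0)=0$. Translate $f(x)$ so as to lower $y$ by $\tau(x)/k$. We may then assume that $\zeta$ is a homomorphism. Write
$$ky(z)-\zeta(x)=j\,\chi(x,z),$$
where $j\ge1$ and $\chi:T\times T\to S^1$ is a surjective homomorphism with connected kernel. The set $\{j\chi\ne0\}$ contains $\Gamma_f$. It has $j$ components, and $\Gamma_f$ meets each of them. If $j\ge2$, then $f$ is a stack, with arcs $(0,1/j)$ and $(1/j,1)$.

It remains to exclude $j=1$. In that case $\{\chi\neq0\}$ is a connected bundle over $T$ with fibre $U(0)$, so $\mathbb Z^2$ permutes the $k$ annuli transitively. Each annulus contains a point of $P$, so this is also the action through $\mu$. Coorientations are preserved. Hence the action on the curves is also transitive, and the stabiliser $A\cong\mathbb Z^2$ of one annulus preserves every annulus and every curve.

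By maximality of $\mathcal C$, the restriction of $\mu(A)$ to one punctured annulus preserves no multicurve. By (F4), some nonzero $a\in A$ restricts to the trivial class there. By commutativity and transitivity, it restricts to the trivial class on every annulus. So $\mu(a)$ is a product of powers of the Dehn twists about the curves of $\mathcal C$ [FM, §3.6].

Conjugation by $\mu(\mathbb Z^2)$ fixes $\mu(a)$ and permutes these twists transitively, so their exponents are equal. The exponents sum to zero, because $\mu(a)$ acts trivially on $H_1(T)$. Thus $\mu(a)=1$, contradicting injectivity. This proves part 1.

### Part 2

The process terminates because cores and layers have fewer values. By Lemmas 4–7 and induction, $f$ has count $\sum_j\operatorname{cr}(\beta_j,u_j)$. Lemma 4 gives the statements about $MF(f)$.

For $N(f)$, consider the weighted sum $\sum_iw_i|\det(I-\varphi_i)|$ over the branches. It is homotopy invariant, unchanged on passing from a satellite to its weighted core, and additive for stacks.

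For an elementary map, let $K$ be a component of $L_\beta$ with $l$ strands and class $b\in\pi_1E_u$. It accounts for $l\,[\pi_1E_u:\mathbb Z^2]$ branches. Each has $(\varphi_i-I)e_1=u$ and $(\varphi_i-I)e_2=b/l$. The total contribution of $K$ is
$$w(K)\,[\pi_1E_u:\mathbb Z^2]\,|\det(u,b)|,$$
which is its term in $\operatorname{alg}(\beta,u)$. Now apply (1). ∎

## 6. Proof of Theorem B

**Normal form** (compare [GG2]). The map $(p,q)\mapsto q-p$ makes the ordered configuration space a trivial $T$-bundle over $T\setminus\{0\}$. So the quotient of $B_2$ by the translation loops is the orbifold fundamental group of $(T\setminus\{0\})/\pm1$, namely $\mathbb Z/2*\mathbb Z/2*\mathbb Z/2$.

Abelian subgroups of this group are cyclic, and a homomorphism from $\mathbb Z^2$ to a cyclic group kills a primitive vector. Hence, for some basis, $f_\#(e_1)$ is the translation loop of a vector $e_1+u$. By asphericity, $f$ is homotopic to $s(e_1+u)+f(te_2)$, which has the stated form.

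Let $b_1,b_2$ be the mean velocities of $p,q$. Then $b_1+b_2=b$ and $2(b_2-b_1)=[\omega]$. By (1),
$$N(f)=|\det(u,b_1)|+|\det(u,b_2)|,$$
which equals the stated maximum.

For $MF(f)$ we use Theorem A, and may assume $u\ne0$. Choose integral coordinates with $c=\{y=0\}$, and put $c'=\{y=\frac12\}$. Let $\beta=\{p,q\}$. Its signed number of crossings with $c$ is $\ell=\pm\det(u_0,b)$. Put $\nu=\frac12i(\omega,u_0)$. We must show that
$$\operatorname{cr}(\beta,u_0)=\max\{|\ell|,\nu\}.$$
Both $\ell$ and $\nu$ are homotopy invariants of $\beta$.

**Lower bound.** Suppose $\beta$ has $k$ transverse crossings with $c$. We may assume that they occur at distinct times. Clearly $k\ge|\ell|$.

Between crossings, let $y_p,y_q\in(0,1)$ be the heights of the two points. Move $q-p$ vertically from height $y_q-y_p$ to height $(y_q-y_p)/2$. This motion avoids $0$ and ends outside $c'$.

At a crossing, $y_q-y_p$ jumps between $\eta$ and $\eta-1$, for some $\eta\in(0,1)$. The two adjacent moved arcs are joined by the tracks of their endpoints. These tracks form the vertical segment from height $\eta/2$ to height $(\eta+1)/2$, which crosses $c'$ once. So $\omega$ is homotopic in $T\setminus\{0\}$ to a loop with $2k$ crossings of $c'$. Hence $k\ge\nu$.

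**Upper bound.** Choose $\beta$ in its homotopy class so that $q-p$ is transverse to $c'$, with the least possible number $k$ of crossings per unit time. The crossing times are 1-periodic, since $(q-p)(t+1)=\pm(q-p)(t)$ and $-c'=c'$.

If $k>\nu$, then by (F3) some arc between consecutive crossings is homotopic into $c'$. If also $k\ge2$, this arc takes time less than $1$. Moving one strand on a slightly larger time interval then removes two crossings per period, a contradiction. So $k=\nu$ or $k=1$.

Between these crossing times, let $\eta\in(-\frac12,\frac12)$ be the height of $q-p$. Translate the pair vertically so that $p$ and $q$ have heights $\frac12-\frac\eta2$ and $\frac12+\frac\eta2$. This rule is symmetric in $p$ and $q$, and keeps both points off $c$.

At each of the $k$ crossing times, the heights are $\frac14$ and $\frac34$, and the rule jumps by a vertical translation of $\frac12$. Pause there, and perform this translation continuously, either upwards or downwards. This creates exactly one crossing with $c$, whose sign we may choose. We may also insert full vertical turns of the pair. Each creates two crossings of the same, freely chosen, sign.

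Up to reparametrisation, the new closed braid is $\beta(t)+(0,\theta(t))$ for a loop $\theta$ in $S^1$. Its signed crossing number is $\ell+2\deg\theta$. It is homotopic to $\beta$ when this number equals $\ell$. In particular $k\equiv\ell\pmod2$, so we can obtain signed crossing number $\ell$ with exactly $\max\{k,|\ell|\}$ crossings.

If $k=\nu$, this is the required bound. If $k=1$, then $\ell$ is odd and $\max\{k,|\ell|\}=|\ell|$, which also suffices. ∎

**Example (2).** Here $t=x$, $u=(0,-1)$ and $p=0$. The strand $q$ runs along an ellipse enclosing the lattice points $(0,0),\dots,(k,0)$. Thus $b=[\omega]=0$.

The loop $\omega$ crosses the circle $\{x=\frac12\}$ exactly $4k$ times. In the plane, each arc between consecutive crossings either joins different lifts of this circle or goes round a lattice point. By (F3), $i(\omega,u)=4k$. Hence $N(f_k)=0$ and $MF(f_k)=2k$.

## 7. Proof of Theorem C

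**Construction.** By the classification of surfaces, the interior of $M$ contains a simple closed curve $C$ on which some class in $H^1(M;\mathbb Z)$ takes the value $1$. So there is a retraction $\lambda:M\to C=S^1$. A neighbourhood of $C$ has the form
$$A=\bigl(\mathbb R\times[-\tfrac14,\tfrac14]\bigr)\big/\bigl((x,y)\sim(x+1,\pm y)\bigr).$$

Let $a$ be the arc from $(\frac12,0)$ to $(\frac52,0)$ given by the graph of a function with values in $(0,\frac14)$ between its endpoints. Let $b$ be its mirror image in the horizontal axis. Use the same letters for their horizontal translates by even integers.

For $k\ge1$, let $\gamma:[0,1]\to\mathbb R^2$ be the loop at $(\frac12,0)$ spelled by $a^kb^{-2k}a^k$. Define loops in $A$ by
$$\gamma_1(t)=(t,0),\qquad\gamma_j(t)=\Bigl(t+\frac{j-2}{4n},\,0\Bigr)+\gamma(t)\quad(2\le j\le n).$$
They have distinct values at every time, since $\gamma$ meets the axis only in $\frac12+2\mathbb Z$. So $f=\{\gamma_1\lambda,\dots,\gamma_n\lambda\}$ is a split $n$-valued map.

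Each branch is homotopic to $\lambda$ followed by a half-turn of $C$, which has no fixed points. The Nielsen number of a split map is the sum of the Nielsen numbers of its branches [S1]. So $N(f)=0$.

**Lower bound.** We show that $MF(f)\ge4k-2$. Let $f'$ be homotopic to $f$. The homotopy splits, and we keep only its first two branches. If $M$ has boundary, attach an open collar and extend all maps by first retracting the collar. This adds no fixed points.

Let $M_2\to M$ be the double cover on which $\lambda$ lifts to $\mathbb R/2\mathbb Z$. Let $\hat M\to M_2$ be the covering whose fundamental group is generated by $C^2$. It is an open annulus. Identify it with $(\mathbb R/2\mathbb Z)\times\mathbb R$, compatibly with the coordinates on $A$.

The loops $\gamma_1$ and $\gamma_2$, traversed twice, lift to $(t,0)$ and $(t,0)+\hat\gamma(t)$, for $0\le t\le2$. Here $\hat\gamma$ is spelled by
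$$a^kb^{-2k}a^k\cdot a^kb^{-2k}a^k\qquad\text{or}\qquad a^kb^{-2k}a^k\cdot b^ka^{-2k}b^k,$$
according as $C$ is two-sided or one-sided.

The two branches of the homotopy therefore lift to homotopies of maps $M_2\to\hat M$. Precomposing with $\hat M\to M_2$ gives a homotopy of 2-valued self-maps of $\hat M$, with all values in a compact annulus $A'=(\mathbb R/2\mathbb Z)\times[-h,h]$.

A fixed point of either final branch is determined by its image in $M_2$, which lies over a fixed point of the corresponding branch of $f'$. So the final map has at most $2\,\#\mathrm{Fix}(f')$ fixed points.

Embed $A'$ in the torus $(\mathbb R/2\mathbb Z)\times(\mathbb R/4h\mathbb Z)$. Extend the maps from $A'$ to this torus by precomposing with a retraction onto $A'$ that preserves $x$. Again no fixed points are added. The initial map is homotopic to
$$(x,y)\longmapsto\{(x,0),\ (x,0)+\hat\gamma(x)\}.$$

Both words for $\hat\gamma$ have $8k$ letters and, read cyclically, reverse horizontal direction four times. Push $\hat\gamma$ off the circle $\{x=\frac12\}$ at these four turning points. There remain $8k-4$ crossings. In the plane, each arc between consecutive crossings joins different lifts of the circle or goes round a lift of the origin. So (F3) applies to $\hat\gamma$ and to its square.

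After rescaling the torus, Theorem B gives
$$2\,\#\mathrm{Fix}(f')\ge8k-4 .$$

Finally, the sphere and the projective plane are Wecken for $n$-valued maps by [GG1, BCES]. On the disc, every $n$-valued map is homotopic to a constant one, which has $n$ fixed points and Nielsen number $n$. ∎
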